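\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Gr}{\mathfrak{G}}
\newcommand{\ok}{^{\otimes k}}
\newcommand{\wick}[1]{\widehat{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator*{\slim}{s-lim}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}

\title{Relativistic quantum mechanics with unbounded particle production}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Interacting unitary representations of the Poincar\'e group with cluster separability were constructed by Sokolov and by Coester and Polyzou for a fixed number of particles, and by Polyzou for models in which conserved charges bound that number. The case of unrestricted particle production has remained open. We solve it for massive particles of any spin in four space-time dimensions, and we determine all scattering operators that can occur. A unitary on Fock space is the scattering operator of an asymptotically complete, cluster separable dynamics if and only if it is Poincar\'e invariant, fixes the vacuum and the one-particle states, and has the cluster property. The dynamics can be chosen so that states of bounded mass contain boundedly many bare particles. The proof rests on an expansion of the scattering operator into a product of exponentials of normal-ordered operators.
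\end{abstract}

\section{Introduction}

A relativistic quantum theory of particles needs, at the least, a unitary representation of the Poincar\'e group with positive energy, and some assurance that distant systems do not disturb each other. The second requirement is known as \emph{cluster separability}: on states that consist of widely separated groups of particles, the representation should act as the tensor product of the representations for the groups. It is much weaker than the locality of quantum field theory, and it is what ties the many-body problem to few-body experiments.

Even these two requirements are hard to combine with interaction. The Poincar\'e commutation relations force interaction terms into several generators at once \cite{Dirac}, and sums of two-body terms do not satisfy these relations for three particles. Bakamjian and Thomas \cite{BT} solved the two-body problem. Foldy \cite{Foldy} raised the question of separability, and Coester \cite{Coester} obtained three-body models with a clustering S-matrix. For any fixed number of particles, cluster separable representations were found by Sokolov \cite{Sokolov} and by Coester and Polyzou \cite{CP}; see also \cite{Mutze,Pol02}. Their method is an induction on the particle number.

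Relativistic collisions, however, create particles, and create more of them as the energy grows. Polyzou \cite{Pol03} extended the induction to models with conserved nonnegative charges, such as the Lee model, where each charge sector contains boundedly many particles. This excludes a process as simple as the production of arbitrarily many neutral mesons. The general case is left open in \cite{Pol03} and is discussed further in \cite{Pol03b}. The idea of letting the available energy select finitely many relevant degrees of freedom appears in the outline \cite{Pol10}. We know of no complete construction.

Another line of work starts from the S-matrix. In abstract scattering theory, Wollenberg showed how to realize a prescribed scattering operator by constructing a wave operator for it \cite{BW83}, and this has been applied to weakly local quantum fields \cite{BW84}. Such a wave operator carries the free representation of the Poincar\'e group to an interacting one, but nothing in the abstract construction makes the result cluster separable.

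We show in this paper that the inverse problem can be solved together with cluster separability, for any amount of particle production. The answer is complete: apart from fixing the vacuum and the one-particle states, the scattering operator $S$ is restricted only by unitarity, Poincar\'e invariance and its own cluster property (Theorem~\ref{thm:main}). We also parametrize all such $S$, and we exhibit examples in which every process $2\to n$, $n\ge3$, occurs. Cluster separability is meant in the sense of strong limits, as in \cite{CP,Pol03}, and we obtain it uniformly in time.

To see what has to be done, write $U_0$ for the free representation on Fock space and $H_0$ for its Hamiltonian. Suppose that a unitary $W$ satisfies
\begin{equation}\label{eq:intro}
 \slim_{t\to-\infty}e^{itH_0}We^{-itH_0}=1,\qquad \slim_{t\to+\infty}e^{itH_0}We^{-itH_0}=S .
\end{equation}
Then $U=WU_0W^*$ has scattering operator $S$, and the task is to find a $W$ that factorizes on distant clusters. A natural source of factorizing unitaries are exponentials of normal-ordered operators,
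\begin{equation}\label{eq:introwick}
 \wick{x}=\sum_{m,n}\frac{1}{\sqrt{m!\,n!}}\int dp\,dq\;x_{mn}(p,q)\,a^\dagger(p_1)\cdots a^\dagger(p_m)\,a(q_n)\cdots a(q_1),
\end{equation}
whose kernels $x$ are \emph{connected}, that is, vanish on separated states. If $S=e^{i\wick x}$, one would multiply $x$ by a function of the collision time that rises from $0$ to $1$, and exponentiate again.

Two obstacles stand in the way. First, a logarithm of $S$ need not be additive over clusters. We therefore expand $S$ into an infinite product of such exponentials, by induction on the invariant mass. Second, the modified kernel no longer conserves energy. If it also creates particles, then no conserved quantity bounds the particle number, and there is no evident reason for $\wick x$ to be essentially self-adjoint. We avoid this by writing every factor in terms of conjugates of number-conserving ones. All particle production is then carried by operators that conserve energy exactly, and all dependence on the collision time by operators that conserve the particle number.

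Sec.~\ref{sec:prelim} fixes the setting and defines cluster separability on Fock space. The product expansion is derived in Sec.~\ref{sec:expansion}. In Sec.~\ref{sec:dynamics} we construct the dynamics, show that it reduces to a few-body problem at bounded mass, and give examples. Sec.~\ref{sec:conclusion} discusses the limits of the result.

\section{Preliminaries}\label{sec:prelim}

We work in the instant form of dynamics \cite{Dirac}, on the Fock space over all stable particles of the theory.

\subsection{Fock space}

Space-time is $\R^4$ with the product $b\cdot p=b^0p^0-\mathbf b\,\mathbf p$. The Poincar\'e group is $\R^4\rtimes SL(2,\mathbb C)$, with elements $g=(c,\Lambda)$. Its Euclidean subgroup is generated by the spatial translations and $SU(2)$. The one-particle space is
\begin{equation}
 \h=\bigoplus_m L^2(\R^3)\otimes K_m ,
\end{equation}
where the masses $m$ run over a finite or countable subset of $[\mu,\infty)$, with $\mu>0$. Each $K_m$ is a separable Hilbert space with commuting unitary representations of $SU(2)$ and of a group $G$ of internal symmetries. The Poincar\'e group acts by Wigner's representations in the canonical spin basis, so that a rotation acts on $K_m$ independently of the momentum. We assume that $G$ contains a central involution, possibly trivial, whose eigenvalues $\pm1$ distinguish bosons from fermions. Operators commuting with it are called \emph{even}.

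Let $\F=\bigoplus_n\F_n$ be the corresponding Bose--Fermi Fock space, with vacuum $\Omega$ and free representation $U_0$. We write $U_0(c)=e^{-ic\cdot P}$, $H_0=P^0$ and $M=(P\cdot P)^{1/2}$. The particle number is $N$, the projection onto $\F_n$ is $\Pi_n$, and $Q_n=\Pi_0+\dots+\Pi_n$. By $\F(L)$ we denote the spectral subspace on which $M<L$. Since $M\ge\mu N$, the particle number is bounded there. We shall divide the multi-particle states into the mass layers
\begin{equation}
 E_l:=(1-Q_1)\,1_{[l\mu,(l+1)\mu)}(M),\qquad l=2,3,\dots
\end{equation}
Note that $E_l\le Q_l$ and $\F(2\mu)\subset Q_1\F$.

An operator is called \emph{invariant} if it commutes with $U_0$ and $G$. It is \emph{Euclidean invariant} if it commutes with the Euclidean subgroup and $G$. For any operator $X$ we put
\begin{equation}
 X(t):=e^{itH_0}Xe^{-itH_0},
\end{equation}
and $X(\pm\infty)$ denotes the strong limits where they exist.

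We identify $\F\ok$ with the Fock space over $\h^{\oplus k}$ in the usual way. On this space $N$, $Q_n$, $H_0$, $M$ refer to the total system. The masses $M_i$ of the factors satisfy the reversed triangle inequality
\begin{equation}\label{eq:superadd}
 M\ge M_1+\dots+M_k .
\end{equation}

\subsection{Normal-ordered operators}\label{sec:wick}

For a bounded even map $j$ between one-particle spaces, let $\Gamma(j)$ be its multiplicative second quantization, defined on vectors of finite particle number. The sum map $\h^{\oplus k}\to\h$ gives the operator $I:\F\ok\to\F$ that merges $k$ states into one (cf.~\cite{DG}). The diagonal map $\h\to\h\oplus\h$ gives $\Delta:\F\to\F\otimes\F$, the adjoint of $I$ for $k=2$. Both preserve the particle number and are bounded at each fixed particle number. The same definitions apply over any one-particle space, and functoriality of $\Gamma$ yields
\begin{equation}\label{eq:functor}
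 \Gamma(j)\,I=I\,\big(\Gamma(j)\otimes\Gamma(j)\big),\qquad \Delta\,\Gamma(j)=\big(\Gamma(j)\otimes\Gamma(j)\big)\,\Delta .
\end{equation}

By a \emph{kernel} we mean a bounded even operator $x$ with $x=Q_nxQ_n$ for some $n$. On vectors of finite particle number, we set
\begin{equation}\label{eq:wick}
 \wick x:=I\,(x\otimes1)\,\Delta .
\end{equation}
This is the operator \eqref{eq:introwick}. Indeed, if $a^\dagger(\varphi)$ is the polynomial in creation operators with $a^\dagger(\varphi)\Omega=\varphi$, then $x=|\varphi\rangle\langle\varphi'|$ gives $\wick x=a^\dagger(\varphi)a^\dagger(\varphi')^*$. Expansions in such operators go back to \cite{Araki}. Our kernels conserve momentum and are not square integrable, so we control them by their operator norm, as in \cite[Prop.~2.1]{BC}.

The following facts are immediate from \eqref{eq:functor} and \eqref{eq:wick}. For kernels with a common $n$, and any $n'$, the map $x\mapsto\wick xQ_{n'}$ is bounded, and it is strongly continuous on bounded sets. It commutes with the adjoint actions of $U_0$, $G$ and $e^{isN}$. If $x$ is self-adjoint, then $\wick x$ is symmetric. We also need a triangularity property with respect to the mass.

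\begin{lemma}\label{lem:triangular}
Let $x$ be a kernel with $x=xE_l$. Then $\wick x=x$ on $\F((l+1)\mu)$. Moreover, $\wick x$ vanishes on $\F(l\mu)$ and on $Q_1\F$.
\end{lemma}

\begin{proof}
Let $\psi\in\F((l+1)\mu)$. We have $\Delta\psi=\psi\otimes\Omega+\psi'$, where $\psi'\in\F\otimes\Omega^\perp$ has total mass below $(l+1)\mu$. On $\psi'$ we have $M_2\ge\mu$, hence $M_1<l\mu$ by \eqref{eq:superadd}. Thus $(x\otimes1)\psi'=0$ and $\wick x\psi=x\psi$. This vanishes if $\psi\in\F(l\mu)$. Finally, $\Delta$ maps $Q_1\F$ into $Q_1\F\otimes\F$, on which $x\otimes 1$ vanishes.
\end{proof}

\subsection{Cluster limits}\label{sec:limits}

A \emph{separating sequence} $b$ is a sequence of tuples $b^\nu=(b_1^\nu,\dots,b_k^\nu)\in(\R^4)^k$, with $k\ge2$ fixed, such that
\begin{equation}
 (b_i^\nu-b_j^\nu)\cdot(b_i^\nu-b_j^\nu)\to-\infty\qquad(\nu\to\infty,\ i\ne j).
\end{equation}
A sequence $g$ of Poincar\'e transformations $g^\nu=(c^\nu,\Lambda^\nu)$ is called \emph{tame} if $\Lambda^\nu$ converges; the $c^\nu$ are arbitrary. The class of separating sequences is stable under three operations: passing to a subsequence, omitting components (keeping at least two), and applying a tame sequence, $(gb)^\nu_i=\Lambda^\nu b_i^\nu+c^\nu$. We say that $b$ \emph{has limit times} $t_1,\dots,t_k\in[-\infty,\infty]$ if the time component of $b_i^\nu$ tends to $t_i$. Every $b$ has a subsequence with limit times.

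We write $U_0(b^\nu)=U_0(b_1^\nu)\otimes\dots\otimes U_0(b_k^\nu)$, and likewise for other representations. States made of $k$ distant clusters are produced by
\begin{equation}
 J_b^\nu:=I\,U_0(b^\nu)=\Gamma(j^\nu),\qquad j^\nu(f_1,\dots,f_k)=\sum_iU_0(b_i^\nu)f_i .
\end{equation}
On $\h$, the operators $U_0(c)$ tend weakly to zero as $c$ tends to spacelike infinity; for smooth wave functions of compact support this follows by non-stationary phase. Hence $j^{\nu*}j^\nu\to1$ weakly, and $\norm{J_b^\nu\psi}\to\norm\psi$ for all $\psi$ of finite particle number.

It is convenient to turn limits into identities. Consider the Banach space of bounded sequences $(\Psi^\nu)$ in $\F$ modulo null sequences, with the norm $\limsup_\nu\norm{\Psi^\nu}$. Bounded operators on $\F$, and bounded sequences of them, act on it termwise. The map $\psi\mapsto(J_b^\nu\psi)$ extends to an isometry $J_b$ from $\F\ok$ into this space. An identity between elements of the space holds as soon as every subsequence has a further subsequence along which it holds. For a tame sequence $g$ with $\Lambda^\nu\to\Lambda$, we have
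\begin{equation}\label{eq:cov}
 U_0(g)\,J_b=J_{gb}\,U_0(\Lambda)\ok .
\end{equation}

\begin{definition}\label{def:admissible}
A unitary $S$ on $\F$ is \emph{admissible} if it is invariant, equals $1$ on $Q_1\F$, and satisfies $SJ_b=J_bS\ok$ for every separating sequence $b$.
\end{definition}

The last condition is the cluster property of the S-matrix \cite{WC}, for spacelike separations. Explicitly, it says that $\norm{SJ_b^\nu\psi-J_b^\nu S\ok\psi}\to0$ for all $\psi$ of bounded energy.

\subsection{Cluster separable dynamics}

We can now say what is to be constructed.

\begin{definition}\label{def:dynamics}
A \emph{cluster separable dynamics} is a strongly continuous unitary representation $U$ of the Poincar\'e group on $\F$, commuting with $G$, with the following properties.
\begin{enumerate}
\item[(D1)] $U(g)=U_0(g)$ for Euclidean $g$. On $Q_1\F$, this holds for all $g$.
\item[(D2)] With $H$ the Hamiltonian of $U$, the wave operators $W_\pm=\slim_{t\to\pm\infty}e^{itH}e^{-itH_0}$ exist, are unitary, and satisfy $U(g)W_\pm=W_\pm U_0(g)$ for all $g$.
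\item[(D3)] For every separating sequence $b$, every tame sequence $g$, and every $\psi\in\F\ok$,
\begin{equation}\label{eq:cluster}
 \lim_{n\to\infty}\limsup_{\nu\to\infty}\big\lVert\big(U(g^\nu)\,IQ_n-IQ_n\,U(g^\nu)\ok\big)\,U(b^\nu)\psi\big\rVert=0 .
\end{equation}
\end{enumerate}
Its \emph{scattering operator} is $S=W_+^*W_-$.
\end{definition}

Property (D2) contains asymptotic completeness and implies the spectrum condition. For constant $g^\nu$, (D3) is the Fock space form of the cluster condition in \cite[Eq.~(23)]{Pol03}, with each cluster governed by $U$ itself. By allowing tame sequences, we demand in addition that the limit be uniform in time, as it is for nonrelativistic short-range forces \cite{Hunziker}.

The cutoff $Q_n$ is needed only because $I$ is unbounded, and it loses nothing. Namely, by (D2) the unitaries $Z_t:=e^{itH_0}e^{-itH}$ extend to a strongly continuous function on $[-\infty,\infty]$, and
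\begin{equation}\label{eq:Z}
 Z_{\pm\infty}=W_\pm^*,\qquad U(c)=U_0(c)\,Z_{c^0}.
\end{equation}
By compactness, $(1-Q_n)U(b^\nu)\psi\to0$ as $n\to\infty$, uniformly in $\nu$. The same holds for $U(g^\nu)\ok U(b^\nu)\psi=U((gb)^\nu)U(\Lambda^\nu)\ok\psi$.

\section{The product expansion}\label{sec:expansion}

This section decomposes an admissible operator into elementary factors. Passing between multiplicative and additive cluster properties by means of logarithms is a device of \cite{Sokolov,CP}. We apply it to one mass layer at a time.

\subsection{Connected kernels}

Let $\Gr$ be the set of Euclidean invariant unitaries $V$ on $\F$ such that $V(\pm\infty)$ exist and are unitary, and such that
\begin{equation}\label{eq:G}
 V J_b=J_b\,\big(V(t_1)\otimes\dots\otimes V(t_k)\big)
\end{equation}
for every separating sequence $b$ with limit times $t_1,\dots,t_k$. Products and inverses are strongly continuous on the unitary group, so $\Gr$ is a group. The admissible operators are precisely its invariant elements that equal $1$ on $Q_1\F$. Membership in $\Gr$ can be tested at bounded mass.

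\begin{lemma}\label{lem:local}
Let $V$ be a unitary which, for every $L$, agrees on $\F(L)$ with some $V_L\in\Gr$. Then $V(\pm\infty)$ exist. If they are unitary, then $V\in\Gr$.
\end{lemma}

\begin{proof}
The spaces $\F(L)$ are invariant under $U_0$ and $G$, and their union is dense. Hence $V$ is Euclidean invariant, the limits exist, and $V(t)=V_L(t)$ on $\F(L)$ for all $t\in[-\infty,\infty]$. If $\psi\in\F\ok$ has total energy below $L$, then $\psi\in\F(L)\ok$ and $J_b^\nu\psi\in\F(L)$. On this dense set of vectors, \eqref{eq:G} for $V$ follows from \eqref{eq:G} for $V_L$.
\end{proof}

We call a kernel $x$ \emph{connected} if $x$ and $x^*$ vanish on $Q_1\F$, and if
\begin{equation}\label{eq:connected}
 xJ_b\psi=x^*J_b\psi=0\qquad\text{for all separating sequences $b$ and all }\psi\in(\Omega^\perp)\ok .
\end{equation}
The next lemma is a rigorous form of the familiar link between connected kernels and clustering \cite[Ch.~4]{Weinberg}.

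\begin{lemma}\label{lem:exp}
Let $y$ be a connected, self-adjoint, Euclidean invariant kernel such that $y(\pm\infty)$ exist. Suppose that $y$ commutes with $N$, or that it commutes with $H_0$. Then $\wick y$ is essentially self-adjoint and $V:=e^{i\wick y}\in\Gr$, with $V(t)=\exp\big(i\wick{y(t)}\big)$ for all $t\in[-\infty,\infty]$.
\end{lemma}

\begin{proof}
Let $K=N$ or $K=H_0$, whichever commutes with $y$. On each spectral subspace $\{K\le e\}$ the particle number is bounded. Therefore $\wick{y(t)}$ restricts to a bounded self-adjoint operator on it, uniformly bounded and strongly continuous in $t\in[-\infty,\infty]$. This gives all assertions except \eqref{eq:G}.

Let $b$ have limit times $t_i$. With $\iota_i:\h\to\h^{\oplus k}$ the $i$-th inclusion, define a kernel on $\F\ok$ by
\begin{equation}
 y':=\sum_{i=1}^k\Gamma(\iota_i)\,y(t_i)\,\Gamma(\iota_i)^* .
\end{equation}
We claim that
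\begin{equation}\label{eq:kernellimit}
 (yJ_b^\nu-J_b^\nu y')\psi\to0\qquad\text{for all $\psi$ of finite particle number.}
\end{equation}
To see this, split each factor of $\F\ok$ as $\mathbb C\Omega\oplus\Omega^\perp$. If all factors of $\psi$ are the vacuum, both terms vanish. If exactly one is not, then $\psi=\Gamma(\iota_i)\varphi$ with $\varphi\perp\Omega$, and the expression equals $U_0(b_i^\nu)\big(y(b_i^{\nu,0})-y(t_i)\big)\varphi$, which tends to zero. If at least two are not, then $y'\psi=0$, and $yJ_b^\nu\psi\to0$ by \eqref{eq:connected}, applied to $b$ with the vacuum components omitted. This proves \eqref{eq:kernellimit}.

Since $J_b^\nu=\Gamma(j^\nu)$, the relations \eqref{eq:functor} give
\begin{equation}
 \wick y\,J_b^\nu-J_b^\nu\,\wick{y'}=I\,\big((yJ_b^\nu-J_b^\nu y')\otimes J_b^\nu\big)\,\Delta ,
\end{equation}
where $\wick{y'}$ and $\Delta$ are formed over $\h^{\oplus k}$. At bounded particle number, all operators on the right are bounded uniformly in $\nu$, so the right-hand side tends to zero strongly by \eqref{eq:kernellimit}.

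The $i$-th term of $\wick{y'}$ is an even expression in the creators and annihilators of the $i$-th copy of $\h$. It therefore acts as $\wick{y(t_i)}$ on the $i$-th tensor factor and trivially on the others. Thus
\begin{equation}
 \wick y\,J_b=J_b\sum_{i=1}^k1\otimes\dots\otimes\wick{y(t_i)}\otimes\dots\otimes1
\end{equation}
on each subspace $\{K\le e\}$ of $\F\ok$. The $J_b^\nu$ map this subspace into $\{K\le e\}\subset\F$. Both generators are bounded on these invariant subspaces, so summing the exponential series yields \eqref{eq:G} there, and hence everywhere.
\end{proof}

\subsection{Expansion by mass layers}

Let $\Cc_l$ be the set of connected invariant kernels $x$ with $x=E_lxE_l$. By \eqref{eq:connected}, it is a $C^*$-algebra. It is stable under multiplication by $\Pi_n$ from either side, because $\Pi_nJ_b=J_b\Pi_n$. For self-adjoint $x\in\Cc_l$, Lemmas~\ref{lem:triangular} and~\ref{lem:exp} show that $e^{i\wick x}$ is admissible, and that
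\begin{equation}\label{eq:layer}
 e^{i\wick x}=e^{ix}\ \text{ on }\F((l+1)\mu),\qquad e^{i\wick x}=1\ \text{ on }\F(l\mu).
\end{equation}
Conversely, an admissible operator has a connected logarithm on the lowest layer where it is nontrivial.

\begin{lemma}\label{lem:log}
Let $R$ be admissible, with $R=1$ on $\F(l\mu)$. Then $x:=\arg(R)E_l$ belongs to $\Cc_l$, where $\arg$ takes values in $(-\pi,\pi]$, and $R=e^{ix}$ on $\F((l+1)\mu)$.
\end{lemma}

\begin{proof}
The operator $R$ commutes with $M$ and $Q_1$, hence with $E_l$. So $x$ is a self-adjoint invariant kernel, and only \eqref{eq:connected} needs proof. Let $\psi\in(\Omega^\perp)\ok$, and put $\psi':=1_{[l\mu,(l+1)\mu)}(M)\psi$. Since $\psi$ contains at least two particles, $E_lJ_b\psi=J_b\psi'$. On $\psi'$, every $M_i$ is at least $\mu$, so by \eqref{eq:superadd} every $M_i$ is below $l\mu$. Hence $R\ok\psi'=\psi'$, and
\begin{equation}
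 (R-1)E_lJ_b\psi=J_b(R\ok-1)\psi'=0 .
\end{equation}
On the unit circle $|\arg\zeta|\le\frac\pi2|\zeta-1|$. Therefore $\norm{x\varphi}\le\frac\pi2\norm{(R-1)E_l\varphi}$ for all $\varphi\in\F$, and $xJ_b\psi=0$.
\end{proof}

This leads to a parametrization of all admissible operators.

\begin{proposition}\label{prop:expansion}
An operator $S$ is admissible if and only if
\begin{equation}\label{eq:product}
 S=e^{i\wick x_2}\,e^{i\wick x_3}\,e^{i\wick x_4}\cdots
\end{equation}
with self-adjoint $x_l\in\Cc_l$. On each $\F(L)$, only finitely many factors differ from $1$.
\end{proposition}

\begin{proof}
Each $\F(L)$ reduces all the factors, and by \eqref{eq:layer} almost all of them equal $1$ there. So the product is an invariant unitary, and it is admissible by Lemma~\ref{lem:local}.

Conversely, let $S$ be admissible. Then $R_2:=S$ equals $1$ on $\F(2\mu)$. Given an admissible $R_l$ that equals $1$ on $\F(l\mu)$, take $x_l$ from Lemma~\ref{lem:log} and set $R_{l+1}:=e^{-i\wick x_l}R_l$. This operator is admissible, and it equals $1$ on $\F((l+1)\mu)$ by \eqref{eq:layer}. Now $S=e^{i\wick x_2}\cdots e^{i\wick x_l}R_{l+1}$ for all $l$, which is \eqref{eq:product}.
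\end{proof}

\subsection{Reduction to number-conserving kernels}

The kernels $x_l$ will in general change the particle number. We now move this feature into conjugating unitaries. It is essential that the generators of these unitaries are again connected.

\begin{lemma}\label{lem:conj}
Let $x\in\Cc_l$ be self-adjoint. Then $e^{ix}$ is a finite product of unitaries $e^{iz}e^{iw}e^{-iz}$, where $z,w\in\Cc_l$ are self-adjoint and $w$ commutes with $N$.
\end{lemma}

\begin{proof}
Every self-adjoint element of $\Cc_l$ splits uniquely and continuously as $w+\sum c_{mn}$, with a finite sum over $2\le m<n\le l$. Here all terms are self-adjoint elements of $\Cc_l$, the term $w$ commutes with $N$, and $c_{mn}=\Pi_mc_{mn}\Pi_n+\Pi_nc_{mn}\Pi_m$. For a fixed order of the factors, the map
\begin{equation}
 w+\sum c_{mn}\ \longmapsto\ -i\log\Big(e^{iw}\prod e^{ic_{mn}}\Big)
\end{equation}
is smooth near $0$ in the real Banach space of self-adjoint elements of $\Cc_l$. It takes values in that space, and its derivative at $0$ is the identity. By the inverse function theorem, $e^{ix/q}=e^{iw}\prod e^{ic_{mn}}$ with $\norm{c_{mn}}\le1$, if the integer $q$ is large. It thus suffices to treat $e^{ic}$, where $c=c_{mn}$ and $\norm c\le1$.

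The operator $c$ anticommutes with $\Pi_m-\Pi_n$, and $r:=|c|$ commutes with $N$. Set
\begin{equation}
 \sigma_1:=\sgn c,\qquad\sigma_3:=(\Pi_m-\Pi_n)\,\sigma_1^2,\qquad\sigma_2:=i\sigma_1\sigma_3 .
\end{equation}
These operators vanish on $\ker c$, satisfy the Pauli relations on its orthogonal complement, and commute with $r$. Define
\begin{equation}
 \beta:=\arcsin\sqrt{\sin r},\qquad\alpha:=\arctan(\sin\beta).
\end{equation}
Both are continuous functions of $r$ that vanish at $0$. Hence $\alpha$, $\beta$ and $\beta\sigma_1$ are continuous functions of $c$ that vanish at $0$, and they belong to $\Cc_l$. It follows that $\alpha\sigma_3$, $\beta\sigma_3$ and $\beta\sigma_2$ are self-adjoint elements of $\Cc_l$. The first two commute with $N$. The Pauli relations give
\begin{equation}
\begin{aligned}
 e^{-i\beta\sigma_2/2}\,e^{i\beta\sigma_3}\,e^{i\beta\sigma_2/2}
 &=\cos\beta\,(1+i\sigma_3\sin\beta)+i\sigma_1\sin^2\beta\\
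 &=e^{i\alpha\sigma_3}\cos r+i\sigma_1\sin r ,
\end{aligned}
\end{equation}
where we used $\cos^2\beta\,(1+\sin^2\beta)=\cos^2r$. Since $\sigma_1$ anticommutes with $\sigma_3$, we conclude that
\begin{equation}
 e^{ic}=\cos r+i\sigma_1\sin r
 =e^{-i\alpha\sigma_3/2}\,\big(e^{-i\beta\sigma_2/2}e^{i\beta\sigma_3}e^{i\beta\sigma_2/2}\big)\,e^{-i\alpha\sigma_3/2}.
\end{equation}
This is a product of three factors of the required form.
\end{proof}

\begin{proposition}\label{prop:factors}
Every admissible $S$ can be written as
\begin{equation}\label{eq:factors}
 S=S_1S_2S_3\cdots,\qquad S_j=e^{i\wick z_j}\,e^{i\wick w_j}\,e^{-i\wick z_j},
\end{equation}
where $z_j,w_j\in\Cc_{l_j}$ are self-adjoint, $w_j$ commutes with $N$, and $l_1\le l_2\le\dots\to\infty$. The factors with $l_j<l$ are constructed from the restriction of $S$ to $\F(l\mu)$ alone.
\end{proposition}

\begin{proof}
We repeat the induction of Prop.~\ref{prop:expansion}. At step $l$, we decompose $e^{ix_l}$ by Lemma~\ref{lem:conj} and replace each $z,w$ by $\wick z,\wick w$. The resulting finite product is admissible. By \eqref{eq:layer}, it agrees with $e^{ix_l}$, and hence with $R_l$, on $\F((l+1)\mu)$. We use it in place of $e^{i\wick x_l}$ to define $R_{l+1}$. The choice of $x_l$ involves $S$ only on $\F((l+1)\mu)$, which gives the last statement.
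\end{proof}

\section{Construction of the dynamics}\label{sec:dynamics}

We next solve \eqref{eq:intro} within the group $\Gr$, first for a single factor $S_j$ and then for their product.

\subsection{The wave operator}

As in the abstract inverse problem \cite{BW83}, we need an operator that tells outgoing states from incoming ones. It does not need to have any cluster property.

\begin{lemma}\label{lem:clock}
There is a Euclidean invariant operator $0\le\vartheta\le1$, commuting with $N$, such that $\vartheta(-\infty)=0$, $\vartheta(+\infty)=1-Q_1$, and $t\mapsto\vartheta(t)$ is Lipschitz continuous in norm.
\end{lemma}

\begin{proof}
Fix $n\ge2$ and masses $m_1,\dots,m_n$. We write the momenta as
\begin{equation}
 \mathbf p_i=\frac{m_i}{m_1+\dots+m_n}\,\mathbf P+\rho\,\boldsymbol\omega_i,\qquad
 \sum_i\boldsymbol\omega_i=0,\quad\sum_i|\boldsymbol\omega_i|^2=1,\quad\rho>0 .
\end{equation}
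The energy $e=\sum_i(m_i^2+\mathbf p_i^2)^{1/2}$ is strictly convex in $\rho$. Its derivative vanishes at $\rho=0$, where all velocities coincide, so it is positive for $\rho>0$. Thus $(e,\mathbf P,\boldsymbol\omega)$ are coordinates outside a null set. Multiplying by the square root of the Jacobian and extending by zero in $e$, we obtain an isometry
\begin{equation}
 X:L^2(\R^{3n})\to L^2(\R,de)\otimes L^2(d\mathbf P\,d\boldsymbol\omega)
\end{equation}
that intertwines $H_0$ with multiplication by $e$.

Let $f(s)=\frac12(1+\tanh s)$ and $\vartheta:=X^*f(i\partial_e)X$. Then $\vartheta(t)=X^*f(i\partial_e+t)X$. This function of $t$ has Lipschitz constant at most $\frac12$, and its strong limits are $0$ and $X^*X=1$. The operator $\vartheta$ commutes with $\mathbf P$ and with simultaneous rotations of the momenta. We let it act trivially on the spaces $K_{m_i}$, and take the direct sum over all $(m_1,\dots,m_n)$. The result commutes with permutations of the particles, so it restricts to $\F_n$. On $Q_1\F$ we set $\vartheta=0$.
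\end{proof}

\begin{proposition}\label{prop:wave}
For every admissible $S$, there is $W\in\Gr$ with $W(-\infty)=1$, $W(+\infty)=S$, and $W=1$ on $Q_1\F$.
\end{proposition}

\begin{proof}
Write $S$ as in \eqref{eq:factors}. Let $w_j^\pm$ be the positive and negative parts of $w_j$. Their square roots lie in $\Cc_{l_j}$ and commute with $N$. With real numbers $T_j$ to be chosen below, put
\begin{equation}\label{eq:y}
 y_j:=\sqrt{w_j^+}\;\vartheta(-T_j)\sqrt{w_j^+}-\sqrt{w_j^-}\;\vartheta(-T_j)\sqrt{w_j^-}\,.
\end{equation}
This is a self-adjoint, Euclidean invariant kernel that commutes with $N$. Because of the outer factors, it is connected and satisfies $y_j=E_{l_j}y_jE_{l_j}$. Moreover, $y_j(-\infty)=0$ and $y_j(+\infty)=w_j$. By Lemma~\ref{lem:exp},
\begin{equation}\label{eq:V}
 V_j:=e^{i\wick z_j}\,e^{i\wick y_j}\,e^{-i\wick z_j}\in\Gr,\qquad V_j(-\infty)=1,\qquad V_j(+\infty)=S_j .
\end{equation}
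By Lemma~\ref{lem:triangular}, $V_j=1$ on $\F(l_j\mu)$ and on $Q_1\F$. Hence the products $W_j:=V_1\cdots V_j$ are eventually constant on each $\F(L)$, and they converge strongly to an isometry $W$.

We use the $T_j$ to make $W$ unitary. Increasing $T_j$ by $s$ replaces $V_j$ by $V_j(-s)$, so $V_j^*\to1$ strongly as $T_j\to\infty$. Fix an orthonormal basis $(\varphi_i)$ of $\F$, set $W_0=1$, and choose the $T_j$ successively so that
\begin{equation}
 \norm{(V_j^*-1)W_{j-1}^*\varphi_i}\le2^{-j}\qquad(i\le j).
\end{equation}
Then $W_j^*=V_j^*W_{j-1}^*$ converges strongly as well, and $W$ is unitary.

On $\F(L)$ we have $W(t)=W_j(t)$ for all $t$, once $j$ is large. Therefore $W(-\infty)=1$ and $W(+\infty)=S_1S_2\cdots=S$. Finally, $W\in\Gr$ by Lemma~\ref{lem:local}.
\end{proof}

\subsection{Solution of the inverse problem}

Our main result now follows.

\begin{theorem}\label{thm:main}
An operator $S$ on $\F$ is the scattering operator of a cluster separable dynamics if and only if it is admissible.
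\end{theorem}

\begin{proof}
Let $S$ be admissible. Take $W$ from Prop.~\ref{prop:wave} and define
\begin{equation}\label{eq:U}
 U(g):=W\,U_0(g)\,W^* .
\end{equation}
This representation commutes with $G$ and satisfies (D1), because $W$ is Euclidean invariant and equals $1$ on $Q_1\F$. From $e^{itH}e^{-itH_0}=W\,W(t)^*$ we obtain $W_-=W$ and $W_+=WS^*$. Since $S$ is invariant, (D2) holds, and $W_+^*W_-=S$.

For (D3), fix $b$, $g$ and $\psi$, with $\Lambda^\nu\to\Lambda$. Put $\varphi:=(W^*)\ok\psi$, and for $t\in[-\infty,\infty]^k$ define
\begin{equation}
 \chi_t:=\big(W(t_1)\otimes\dots\otimes W(t_k)\big)\varphi,\qquad
 \chi'_t:=\big(W(t_1)\otimes\dots\otimes W(t_k)\big)U_0(\Lambda)\ok\varphi .
\end{equation}
For fixed $n$, pass to a subsequence along which the norm in \eqref{eq:cluster} converges to its limit superior, and along which $b$ and $gb$ have limit times $t$ and $t'$, respectively. Then
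\begin{equation}
 U(b^\nu)\psi=U_0(b^\nu)\chi_t+o(1),\qquad
 U(g^\nu)\ok U(b^\nu)\psi=U_0((gb)^\nu)\chi'_{t'}+o(1).
\end{equation}
So the limit superior equals $\norm{U(g)J_bQ_n\chi_t-J_{gb}Q_n\chi'_{t'}}$. Without the cutoffs, the two terms agree: by \eqref{eq:G}, \eqref{eq:cov}, and \eqref{eq:G} again,
\begin{equation}
 U(g)J_b\chi_t=U(g)WJ_b\varphi=WU_0(g)J_b\varphi=WJ_{gb}U_0(\Lambda)\ok\varphi=J_{gb}\chi'_{t'} .
\end{equation}
The limit superior is therefore at most
\begin{equation}
 \sup_t\norm{(1-Q_n)\chi_t}+\sup_{t'}\norm{(1-Q_n)\chi'_{t'}} .
\end{equation}
The vectors $\chi_t$ and $\chi'_{t'}$ form compact sets, so this bound tends to zero as $n\to\infty$. This proves (D3).

Conversely, let $U$ be a cluster separable dynamics. By (D1) and (D2), $S=W_+^*W_-$ is an invariant unitary that equals $1$ on $Q_1\F$. It suffices to verify $SJ_b=J_bS\ok$ for separating sequences $b$ with limit times $t_i$. Let $\psi\in\F\ok$, put $\chi:=(Z_{t_1}\otimes\dots\otimes Z_{t_k})\psi$, and let $(\Psi^\nu)$ represent $J_b\chi$. For either sign, choose $s^\nu\to\pm\infty$ so fast that
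\begin{equation}
 s^\nu+b_i^{\nu,0}\to\pm\infty\quad\text{for all }i,\qquad\norm{(Z_{s^\nu}-W_\pm^*)\Psi^\nu}\to0 .
\end{equation}
We apply (D3) with $g^\nu$ the time translation by $s^\nu$, and multiply the vector in \eqref{eq:cluster} by $e^{is^\nu H_0}$. In view of \eqref{eq:Z}, the result is
\begin{equation}
 \lim_{n\to\infty}\norm{Z_sJ_bQ_n\chi-J_bQ_n(W_\pm^*)\ok\psi}=0 ,
\end{equation}
where $Z_s$ denotes the sequence $(Z_{s^\nu})$. Hence $W_\pm^*J_b\chi=Z_sJ_b\chi=J_b(W_\pm^*)\ok\psi$. Using both signs, we find
\begin{equation}
 SJ_b(W_-^*)\ok\psi=SW_-^*J_b\chi=W_+^*J_b\chi=J_bS\ok(W_-^*)\ok\psi .
\end{equation}
Since $\psi$ was arbitrary, $S$ is admissible.
\end{proof}

\noindent\emph{Remarks}: The proofs use only the three stability properties listed in Sec.~\ref{sec:limits}. The theorem therefore also holds if, in both definitions, one admits only sequences $b=ga$ with $g$ tame and $a$ purely spatial. By \eqref{eq:cov}, the hypothesis on $S$ is then just the cluster property for spatial translations. Further, $G$ may be taken to contain any internal symmetries of $S$ that commute with the grading. If $S$ conserves a charge, or the particle number, then $U$ can be chosen to do the same.

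\subsection{States of bounded mass}

A difficulty stressed in \cite{Pol03} is that, once particles can be produced, even a few physical particles usually involve infinitely many bare ones. No few-body problem then constrains the dynamics. This does not happen in our models. The reason is that the kernels \eqref{eq:y}, although they do not conserve energy, cannot raise the mass indefinitely.

\begin{lemma}\label{lem:mass}
Let $y=E_lyE_l$ be a self-adjoint kernel that commutes with $N$ and $\mathbf P$. For every $L$ there is $L'$ such that $e^{i\wick y}\F(L)\subset\F(L')$.
\end{lemma}

\begin{proof}
We may fix the particle number $n$. Put $L_0:=(l+1)\mu$. A \emph{configuration} is a list of $n$ masses and momenta. A \emph{move} replaces a sublist of total mass below $L_0$ by one of the same length and the same total spatial momentum, again of total mass below $L_0$. Moves are reversible.

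On $\F_n$, the operator $\wick y$ is the sum of the actions of $y$ on all subsets of the particles. So if a wave function vanishes outside an open set of configurations, its image under $\wick y$ vanishes outside the set reached from there by one move. That set is again open. It thus suffices to bound the total mass of all configurations that can be reached from total mass below $L$ by finitely many moves.

We regard the four-velocities $u_i$ as points of hyperbolic space, with $\cosh d(u,u')=u\cdot u'$. The total mass is given by
\begin{equation}\label{eq:massvel}
 M^2=\sum_{i,j}m_im_j\cosh d(u_i,u_j).
\end{equation}
Particles of mass at least $L_0$ never take part in a move, and the others keep masses below $L_0$. We claim that for at most $n$ particles of the latter kind, no sequence of moves displaces any $u_i$ by more than a constant $D_n$. In view of \eqref{eq:massvel}, this proves the lemma.

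We use induction on $n$, starting from $D_0=0$. By \eqref{eq:massvel}, the particles in a move have mutual distances at most $D:=\operatorname{arcosh}(L_0^2/\mu^2)$, both before and after it. Put $\delta:=(n-1)(2D_{n-1}+D)$, and consider a sequence of moves.

Suppose first that one of its configurations has diameter larger than $\delta$. This configuration splits into two nonempty groups at a distance larger than $2D_{n-1}+D$. Follow the sequence forward and backward from there. As long as no move has involved both groups, each velocity stays within $D_{n-1}$ of its value in this configuration, so the next move cannot involve both groups either. All displacements are thus at most $2D_{n-1}$.

Otherwise, all configurations have diameter at most $\delta$. Their total masses then lie between $\mu$ and $M_*:=nL_0\sqrt{\cosh\delta}$. Since $\mathbf P$ is conserved, the total four-velocity $u$ has a fixed spatial direction. Its rapidity $\operatorname{arsinh}(|\mathbf P|/M)$ varies by at most $\log(M_*/\mu)$. Moreover, $u_i\cdot u\le M^{-1}\sum_jm_j\cosh\delta\le\cosh\delta$. All displacements are thus at most $2\delta+\log(M_*/\mu)$, which completes the induction.
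\end{proof}

\begin{proposition}\label{prop:fewbody}
Let $U$ be the dynamics \eqref{eq:U}, and let $\F_U(L)$ be the spectral subspace on which its mass operator is below $L$.
\begin{enumerate}
\item[(i)] For every $L$ there is $n$ such that $\F_U(L)\subset Q_n\F$.
\item[(ii)] The interaction $H-H_0$ is defined and bounded on the vectors of $\F_U(L)$ in the domain of $H$.
\item[(iii)] If two admissible operators agree on $\F(l\mu)$, their dynamics can be chosen to have the same subspace $\F_U(l\mu)$ and to agree on it.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\F_U(L)=W\F(L)$, and $W=V_1\cdots V_j$ on $\F(L)$ for some $j$. In \eqref{eq:V}, the outer factors commute with $M$, and Lemma~\ref{lem:mass} applies to the middle one. So each partial product $V_i\cdots V_j$ maps $\F(L)$ into some $\F(L')$. This gives (i).

The same inclusions hold for $V_i(t)\cdots V_j(t)$. By Lemma~\ref{lem:clock}, each $V_i(t)$ is Lipschitz continuous in norm on each $\F(L')$, and therefore so is $W(t)$ on $\F(L)$. For $\psi\in\F(L)$, it follows that
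\begin{equation}
 \norm{(e^{itH_0}-e^{itH})W\psi}=\norm{(W(t)-W)e^{itH_0}\psi}\le C_L|t|\,\norm\psi .
\end{equation}
If $W\psi$ is in the domain of $H$, then $\norm{(e^{itH_0}-1)W\psi}=O(t)$, so $W\psi$ is also in the domain of $H_0$. Dividing by $|t|$ and letting $t\to0$ gives (ii).

For (iii), note that on $\F(l\mu)$ only the $V_j$ with $l_j<l$ contribute to $W$. By Prop.~\ref{prop:factors}, and since the $T_j$ are chosen successively, these factors can be taken to be the same for both operators.
\end{proof}

\subsection{Models with production of every multiplicity}

It remains to check that admissible operators with unbounded particle production exist. We use the simplest case, a single neutral scalar boson of mass $\mu$.

\begin{proposition}\label{prop:example}
For this particle spectrum, there is a cluster separable dynamics whose scattering operator satisfies $\Pi_nS\Pi_2\ne0$ for every $n\ge3$.
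\end{proposition}

\begin{proof}
We use scalar wave functions with the invariant measure on the mass shell. For $n\ge2$, the product measure disintegrates as $d^4P\,d\Phi_{n,P}$, where $P$ is the total momentum and $\Phi_{n,P}$ is the phase space measure, of finite volume $|\Phi_{n,P}|$. Define
\begin{equation}
 (v_n\psi)(P):=|\Phi_{n,P}|^{-1/2}\int(\Pi_n\psi)\,d\Phi_{n,P}
\end{equation}
for $P$ in the forward cone with $P\cdot P>n^2\mu^2$, and as zero elsewhere. Then $v_n:\F\to L^2(\R^4)$ is a partial isometry onto the functions supported in that region, and it intertwines $U_0$ with the scalar action of the Poincar\'e group. Hence
\begin{equation}
 x_l:=E_l\,(v_l^*v_2+v_2^*v_l)\,E_l\qquad(l\ge3)
\end{equation}
is a self-adjoint invariant kernel, and $\Pi_lx_l\Pi_2\ne0$.

We show that $v_nJ_b\psi=0$ for $\psi\in(\Omega^\perp)\ok$, which implies $x_l\in\Cc_l$. We may assume that $\psi$ has $n$ particles and that the $j$-th particle belongs to a definite cluster $i(j)$, with $i(1)\ne i(2)$. Since $\Phi_{n,P}$ is symmetric, $(v_nJ_b^\nu\psi)(P)$ is a constant multiple of
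\begin{equation}\label{eq:osc}
 |\Phi_{n,P}|^{-1/2}\int\exp\Big(-i\sum_jb_{i(j)}^\nu\cdot p_j\Big)\,\psi(p_1,\dots,p_n)\,d\Phi_{n,P}.
\end{equation}
Fix $P$ and $p_3,\dots,p_n$. In the rest frame of $p_1+p_2$, the remaining integration is over a two-sphere. Up to a phase, it gives the Fourier transform of an integrable function on this sphere, evaluated at the spatial part of $c^\nu:=b_{i(1)}^\nu-b_{i(2)}^\nu$. That spatial part has length at least $(-c^\nu\cdot c^\nu)^{1/2}\to\infty$. Such Fourier transforms vanish at infinity, by stationary phase for smooth functions and by approximation in general. By dominated convergence, \eqref{eq:osc} tends to zero for almost every $P$. Its squared modulus is bounded by $\int|\psi|^2d\Phi_{n,P}$, so it also tends to zero in $L^2(\R^4)$.

For $\kappa\in\R$, let $S_\kappa:=\exp\big(i\kappa\sum_{l\ge3}\wick x_l\big)$. On each $\F(L)$ the sum is finite and bounded, so $S_\kappa$ is admissible by Lemmas~\ref{lem:local} and~\ref{lem:exp}. The function $\kappa\mapsto\Pi_nS_\kappa\Pi_2E_n$ is real analytic. Since $x_l$ vanishes on $Q_1\F$, we have $\wick x_l=x_l$ on $\F_2$. The derivative at $\kappa=0$ is therefore $i\Pi_nx_n\Pi_2\ne0$, and the function has only countably many zeros. We choose $\kappa$ outside the union of these zero sets over all $n\ge3$, and apply Theorem~\ref{thm:main} to $S_\kappa$.
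\end{proof}

\section{Conclusions and outlook}\label{sec:conclusion}

Poincar\'e invariance, positivity of the energy, cluster separability and asymptotic completeness are compatible with unrestricted particle production in four dimensions. The possible scattering operators are exactly the products \eqref{eq:product}, in which the connected kernel of each mass layer may be chosen freely. By Prop.~\ref{prop:fewbody}, the corresponding models can be built layer by layer: data added at higher mass leave the dynamics at lower mass unchanged, and each mass range involves boundedly many bare particles.

The dynamics is far from unique, since it depends on $\vartheta$, on the $T_j$, and on the decompositions in Lemma~\ref{lem:conj}. This is the usual freedom of scattering equivalences \cite{Ekstein}: two dynamics $U,U'$ with the same $S$ are intertwined by $W_-'W_-^*=W_+'W_+^*$.

Our cluster property is a strong limit. It is uniform in time, but we have not shown that it is uniform in the wave packets, and we obtain no rate of decay. Nor do we claim that the Hamiltonian has smooth kernels in the sense of \cite[Ch.~4]{Weinberg}, or that the models contain local observables. Stronger requirements of this kind should impose causality conditions on $S$, beyond admissibility. It would be interesting to identify these conditions and to solve the corresponding inverse problem.

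The assumption $\mu>0$ enters twice: it bounds the particle number at bounded mass, and it drives the induction over mass layers. Theories with massless particles would need a different argument.

\end{document}
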